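\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\into}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sA}{\mathsf A}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

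\title{On collapse at arbitrarily small mass in the two-dimensional Keller-Segel system with an incompressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bounded planar domain, the fully parabolic Keller-Segel system has no blow-up when the mass is below $4\pi$. Du, Wang and Zhang recently proved that this remains true under coupling to the Navier-Stokes equations. We show that general incompressible flows can destroy the threshold completely. Every spatially nonconstant initial state, of any mass, is driven to finite-time blow-up by a divergence-free velocity field that is smooth before the blow-up time. If the oscillation of the initial signal exceeds $2\pi$, the density can be made to form a Dirac mass while the signal stays bounded. For $p>1$, blow-up in $L^p$ can be produced whenever this oscillation exceeds $2\pi/\sqrt p$.

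These constants are optimal: below them, small densities obey bounds that are uniform over all incompressible flows. The regularity of the flows is optimal as well. The threshold $4\pi$ survives for velocities in $L^{q_1}_tL^{q_2}_x$ with $1/q_1+1/q_2\le1/2$ and $q_2>2$, and it drops to zero when $1/q_1+1/q_2>1/2$. The proof rests on an explicit anisotropic diffusion which keeps the signal steady and compresses the cells, and which can be realized by rapidly oscillating shear flows.\\[2mm]
\noindent\textbf{2020 Mathematics Subject Classification.} 35B44, 92C17, 35Q92, 35Q35, 76F25.\par
\noindent\textbf{Keywords.} Keller-Segel system, incompressible flow, critical mass, chemotactic collapse, mixing.
\end{abstract}

\section{Introduction}

In the Keller-Segel model \cite{KS}, cells diffuse and climb the gradient of a signal that they produce. In the plane, a sufficiently large population can collapse to a point. When cells and signal are carried by a fluid, one would like to know whether the fluid can help them do so. Winkler \cite[p.~2045]{W20} asked this for the Keller-Segel-Navier-Stokes system, and Du, Wang and Zhang \cite{DWZ} answered that a Navier-Stokes fluid does not lower the critical mass.

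Their proof uses the viscous dissipation of the fluid. This leaves open whether incompressibility alone protects a subcritical population, as it does when the signal is elliptic. We prove that it does not. We also find the sharp conditions, on the flow and on the signal, under which stirring produces a singularity.

\subsection{Critical mass with and without a Navier-Stokes fluid}

Let $\Om\subset\R^2$ be a bounded domain with smooth boundary. We study
\begin{equation}\label{KS}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),&&x\in\Om,\ t>0,\\
&c_t+u\cdot\nabla c=\Delta c-c+n,&&x\in\Om,\ t>0,\\
&\partial_\nu n=\partial_\nu c=0,&&x\in\partial\Om,\ t>0,\\
&(n,c)(x,0)=(n_0,c_0)(x),&&x\in\Om,
\end{aligned}\right.
\end{equation}
where $\nabla\cdot u=0$. The mass $m=\into n_0$ is conserved. For $u=0$, solutions are global and bounded if $m<4\pi$ \cite{NSY}, and unbounded solutions exist above this value \cite{HW}.

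In the Keller-Segel-Navier-Stokes system the velocity solves
\begin{equation}\label{NS}
u_t+(u\cdot\nabla)u=\Delta u-\nabla P+n\nabla\phi+f,\qquad\nabla\cdot u=0,\qquad u|_{\partial\Om}=0,
\end{equation}
with a potential $\phi\in W^{2,\infty}(\Om)$. For $f=0$, global generalized solutions were constructed for $m<2\pi$ in \cite{W20}, and global bounded classical solutions for $m<4\pi$ in \cite{DWZ}.

\subsection{Effects of general incompressible flows}

Most of the literature shows that incompressible flows oppose blow-up. Suitable mixing flows suppress it at any mass \cite{KX,IXZ}, and so do strong shears \cite{BH,ZZZ} and buoyancy in a porous medium \cite{HKY}. A hyperbolic flow can raise the admissible mass \cite{HT}.

For an elliptic signal there are also results which hold for every flow. Winkler \cite{W20b} showed that a prescribed smooth velocity leaves the value $4\pi$ unchanged. On $\R^2$, with $-\Delta c=n$ and $m<8\pi$, Wang, Wei and Zhang \cite{WWZ} proved that
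\begin{equation}\label{wwz}
\|n(\cdot,t)\|_{L^\infty}\le\frac{8\pi}{8\pi-m}\|n_0\|_{L^\infty}
\end{equation}
for divergence-free drifts of any size.

For a scalar advection-diffusion equation, a singular divergence-free drift can destroy continuity \cite{SVZ}, but it cannot increase any $L^p$ norm. In the physics of diffusiophoresis, stirring is known to enhance concentration fluctuations of colloids \cite{Volk}. We are not aware of an earlier example in which an incompressible flow creates a chemotactic singularity at subcritical mass.

\subsection{Main results}

We assume throughout that
\begin{equation}\label{data}
0\le n_0\in C^0(\overline\Om),\quad n_0\not\equiv0,\qquad 0\le c_0\in W^{1,\infty}(\Om),
\end{equation}
and write $\osc c_0=\max c_0-\min c_0$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Om)}$. A \emph{flow on $[0,T)$} is a divergence-free field $u\in C^\infty(\overline\Om\times[0,T);\R^2)$ that vanishes on $\partial\Om$.

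\begin{theorem}\label{thm:main}
Let $p\ge1$, assume \eqref{data}, and suppose that
\begin{equation}\label{osc}
\osc c_0>\frac{2\pi}{\sqrt p}.
\end{equation}
For all $x_0\in\Om$ and $\eps>0$ there are $T\in(0,\eps)$ and a flow $u$ on $[0,T)$, vanishing near $t=0$ and near $\partial\Om$, with the following properties. The classical solution of \eqref{KS} exists on $[0,T)$, the signal $c$ is bounded, $n\in L^2(\Om\times(0,T))$, and:
\begin{itemize}
\item[(i)] if $p=1$, then $n(\cdot,t)$ converges weakly as $t\nearrow T$ to a measure with an atom at $x_0$;
\item[(ii)] if $p>1$, then $\|n(\cdot,t)\|_p\to\infty$ as $t\nearrow T$.
\end{itemize}
Moreover, for $t$ close to $T$,
\begin{equation}\label{rate}
\supp u(\cdot,t)\subset B\big(x_0,(T-t)^{\frac12-\eps}\big),\qquad
|\partial_t^i\nabla^lu|\le C(T-t)^{-\frac{1+2i+l}2-\eps}\quad(2i+l\le2).
\end{equation}
\end{theorem}

There is no condition on the mass. Any nonconstant $c_0$ satisfies \eqref{osc} for large $p$. If $c_0$ is constant and $n_0$ is not, then the solution with $u=0$ has a nonconstant signal at some small positive time. Constant states remain constant under every flow. Thus \emph{a state can be stirred to finite-time blow-up if and only if it is not spatially constant}. In particular, nothing like \eqref{wwz} holds for a parabolic signal.

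The next theorem shows that the constant in \eqref{osc} is optimal for every $p\geq 1$.

\begin{theorem}\label{thm:osc}
Let $p>1$ and $0\le K<2\pi/\sqrt p$. There are $\delta,C>0$, depending only on $\Om,p,K$, such that if \eqref{data} holds with $\osc c_0\le K$ and $\|n_0\|_p\le\delta$, then for every $T\le\infty$ and every flow on $[0,T)$ the solution of \eqref{KS} exists on $[0,T)$ and satisfies $\|n(\cdot,t)\|_p\le C\|n_0\|_p$.
\end{theorem}

In particular, if $\osc c_0<2\pi$, then no flow can concentrate a sufficiently small density into a Dirac mass. For small densities, the critical mass is therefore replaced by a critical oscillation, equal to $2\pi$. We next determine the Lebesgue classes of flows in which the mass threshold survives.

\begin{theorem}\label{thm:class}
Let $q_1,q_2\in[1,\infty]$.
\begin{itemize}
\item[(i)] Suppose that $\frac1{q_1}+\frac1{q_2}\le\frac12$ and $q_2>2$. If \eqref{data} holds with $m<4\pi$, if $T<\infty$, and if $u\in L^{q_1}(0,T;L^{q_2}(\Om))$ is a flow on $[0,T)$, then the solution of \eqref{KS} exists and is bounded on $[0,T)$.
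\item[(ii)] Suppose that $\frac1{q_1}+\frac1{q_2}>\frac12$. Then the flow in Theorem~\ref{thm:main} can be taken in $L^{q_1}(0,T;L^{q_2}(\Om))$. Hence flows in this class cause collapse at every mass $m>0$.
\end{itemize}
\end{theorem}

Part (i) is a short consequence of an estimate in \cite{DWZ}; the new content is (ii). For the coupled system we obtain the following dichotomy.

\begin{cor}\label{cor:NS}
If $m<4\pi$, $T<\infty$ and $f\in L^1(0,T;L^2(\Om))$, then $n$ is bounded for every classical solution of \eqref{KS}--\eqref{NS} on $[0,T)$. In contrast, let $q\in[1,2)$ and assume \eqref{data} with $\osc c_0>2\pi$. Then there are $T>0$ and $f\in L^1(0,T;L^q(\Om))$ for which \eqref{KS}--\eqref{NS}, with $u(\cdot,0)=0$, has a classical solution whose density forms a Dirac mass at time $T$.
\end{cor}

\begin{remark}\label{rem:G}
Production of the signal plays no part in the collapse. We prove Theorem~\ref{thm:main} with $n-c$ replaced by any smooth function $G(n,c)$ such that
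\begin{equation}\label{G}
|G(n,c)|\le C_K(1+n)\qquad\text{for all }K>0,\ n\ge0,\ |c|\le K,
\end{equation}
and without a sign condition on $c_0$. This covers the oxygen consumption model $G=-nc$, whose planar Navier-Stokes version is globally regular \cite{W12}. After the change $c\mapsto-c$, it also covers chemorepulsion.
\end{remark}

\begin{remark}
The flow in Theorem~\ref{thm:main} is prescribed and becomes unbounded as $t\nearrow T$. For $m<4\pi$ this is unavoidable, by Theorem~\ref{thm:class}(i). The data need no fine tuning: the proof shows that the same flow works for all data \eqref{data} near $(n_0,c_0)$ in $C^0\times W^{1,\infty}$. We do not decide the borderline cases $\osc c_0=2\pi/\sqrt p$ and $(q_1,q_2)=(\infty,2)$.
\end{remark}

\subsection{Proof strategy and organization of the paper}

Fast, fine-scale shearing replaces the Laplacian by an effective operator $\nabla\cdot(A\nabla\,\cdot\,)$, where $A\ge0$ is largely at our disposal. This is the principle of Taylor dispersion and of convection-enhanced diffusion \cite{FP}; see \cite{AV} for its use across infinitely many scales. The chemotactic flux is enhanced by the same matrix, whereas the reaction terms are not. On short time scales we can therefore imitate the system
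\begin{equation}\label{eff}
n_\tau+V\cdot\nabla n=\nabla\cdot\big(A(\nabla n-n\nabla c)\big),\qquad c_\tau+V\cdot\nabla c=\nabla\cdot(A\nabla c),\qquad\nabla\cdot V=0.
\end{equation}

The main step is to find $A$ and $V$ for which \eqref{eff} compresses the cells without using up the signal. On the half-strip $\{s>0,\ |z|<L/2\}$ we give an explicit pair for which $c=z$ is steady (Lemma~\ref{lem:pump}). For $p=1$, the quantity $-\ln s$ increases along a typical cell path at the mean rate
\[
\frac1L\int_{-L/2}^{L/2}\Big(\frac14g^2-g'^2\Big)dz,\qquad g(z)=\cos\frac{\pi z}L .
\]
This rate is positive exactly when $L>2\pi$. A shrinking hyperbolic flow then turns concentration on the line $s=0$ into concentration at a point.

To pass from \eqref{eff} to \eqref{KS} up to the blow-up time, we use a weighted estimate that needs only the smallness of the error in $c$ in $L^\infty$ (Lemma~\ref{lem:weight}). It combines the general relative entropy structure of Michel, Mischler and Perthame \cite{MMP} with signal-dependent weights of the kind used by Tao \cite{Tao}. The trigonometric weight in the proof of Theorem~\ref{thm:osc} is related to that of Baghaei and Khelghati \cite{BK}.

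\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:pre} contains the local theory, the weighted estimate and the hyperbolic flow. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the other results in Section~\ref{sec:bounds}. Appendix~\ref{sec:app} constructs the oscillating shears.

\section{Preliminaries}\label{sec:pre}

In Sections~\ref{sec:pre} and \ref{sec:main}, the signal equation is $D_tc=\Delta c+G(n,c)$, where $D_t=\partial_t+u\cdot\nabla$ and $G$ satisfies \eqref{G}.

\subsection{Local existence and extensibility}

The following facts are standard (cf.\ \cite{HWi,W12}).

\begin{lem}\label{lem:local}
For each flow on $[0,T)$ there is a unique classical solution on a maximal interval $[0,T_{\max})$, $T_{\max}\le T$. It depends continuously on the data. For $t>0$ it is smooth, $n>0$ and $\into n=m$. If $T_{\max}<T$, then $\|n\|_p+\|c\|_\infty$ is unbounded as $t\nearrow T_{\max}$, for every $p>1$.
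\end{lem}

For the last assertion, note that $u$ is bounded on $[0,T_{\max}]$. Bounds for $\|n\|_p$ and $\|c\|_\infty$ then give, by heat semigroup estimates, a bound for $\|\nabla c\|_q$ with some $q>2$, and hence for $\|n\|_\infty$.

The drift does not appear in the $L^2$ energy identity, so Nash's argument \cite{Nash} gives smoothing estimates independent of the flow. By Duhamel's formula they take the following form.

\begin{lem}\label{lem:nash}
Let $1<p\le\infty$ and $\lambda_0\ge0$. If $D_tw=\Delta w-\lambda_0w+F$ and $\partial_\nu w=0$, then
\[
\|w(t)\|_\infty\le\|w(t_0)\|_\infty+C\int_{t_0}^te^{-\lambda_0(t-t')}\big(1+(t-t')^{-\frac1p}\big)\|F(t')\|_p\,dt',
\]
with $C$ depending only on $\Om$ and $p$.
\end{lem}

\subsection{A weighted estimate}

For functions $c_*,a,h$ put
\begin{align*}
\cS c_*&=D_tc_*-\Delta c_*,&
\cF a&=D_ta-\Delta(a-c_*)-\nabla a\cdot\nabla(a-c_*),\\
\Gamma&=|\nabla a|^2+|\nabla h|^2+|\nabla c_*|^2,&
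\cB h&=D_th+\Delta h+\nabla h\cdot\nabla(h+c_*).
\end{align*}
Thus $\cF a=0$ says that $e^a$ solves the cell equation with signal $c_*$, and $\cB h=0$ says that $e^h$ solves its adjoint.

\begin{lem}\label{lem:weight}
Let $q>0$, $q\ne1$, let $\pm$ be the sign of $q-1$, and let $\eta\in(0,1)$. There is $K_1=K_1(q,\eta)\ge1$ with the following property. Let $c_*,a,h$ be smooth with vanishing normal derivatives, and suppose that $\tilde c=c-c_*$ satisfies $|\tilde c|\le1/K_1$. Let $\rho>0$ solve
\begin{equation}\label{killed}
D_t\rho=\Delta\rho-\nabla\cdot(\rho\nabla c)-\kappa\rho,\qquad\partial_\nu\rho=0,
\end{equation}
with a smooth function $\kappa$. Then $w=\rho^q\exp\big((1-q)a+h\pm\frac12K_1\tilde c^2\big)$ satisfies
\begin{equation}\label{weight}
\pm\frac d{dt}\into w\le\into w\Big\{\pm\big(\cB h-(q-1)\cF a-q\kappa\big)+\eta\Gamma+|\cS c_*|+C(1+\|n\|_2^2)\Big\}.
\end{equation}
Here $C$ depends only on $q,\eta,\Om,G$ and a bound for $|c|$.
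\end{lem}

\begin{proof}
Put $F=\nabla(\ln\rho-a)$, $E=\nabla\tilde c$, $B=\nabla(a-c_*)$ and $\varphi=\pm K_1\tilde c$. Then $|\varphi|\le1$ and
\[
\nabla\ln w=qF+\nabla a+\nabla h+\varphi E .
\]
Since $D_t\tilde c=\Delta\tilde c+G-\cS c_*$, integration by parts gives
\begin{align*}
\frac d{dt}\into w=\into w\Big\{&(1-q)D_ta+D_th-q\kappa+\varphi(G-\cS c_*)\mp K_1|E|^2-\varphi E\cdot\nabla\ln w\\
&-q(F+B-E)\cdot\big((q-1)F+\nabla h+\varphi E\big)\Big\}.
\end{align*}
The field $J=\nabla h+(q-1)B$ is tangent to $\partial\Om$, so $\into w(\nabla\cdot J+J\cdot\nabla\ln w)=0$. Adding this identity cancels the term $-qF\cdot J$, and we obtain
\[
\frac d{dt}\into w=\into w\Big\{\cB h-(q-1)\cF a-q\kappa-q(q-1)|F|^2\mp K_1|E|^2+\mathcal R+\varphi(G-\cS c_*)\Big\}.
\]
Every term of $\mathcal R$ contains a factor $E$, and $|\mathcal R|\le C(q)|E|(|E|+|F|+\sqrt\Gamma)$. Fix $K_1$ so large that
\[
|\mathcal R|\le\tfrac12q|q-1||F|^2+\tfrac12K_1|E|^2+\tfrac12\eta\Gamma .
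\]
Finally, $|G|\le C(1+n)$, and for any $\eta'>0$ the Gagliardo-Nirenberg inequality yields
\[
\into wn\le\|n\|_2\|\sqrt w\|_4^2\le\eta'\into w|\nabla\ln w|^2+C(\eta')(1+\|n\|_2^2)\into w .
\]
As $|\nabla\ln w|^2\le C(q)(|F|^2+|E|^2+\Gamma)$, a small $\eta'$ gives \eqref{weight}.
\end{proof}

\subsection{A hyperbolic flow with compact support}

We write $X=(s,z)\in\R^2$ and $\nabla^\perp=(-\partial_z,\partial_s)$.

\begin{lem}\label{lem:U}
For each $R_0>0$ there is a divergence-free $U=(U_1,U_2)\in C_0^\infty(\R^2;\R^2)$ such that $U=(s,-z)$ for $|X|\le R_0$ and $|U_1|\le|s|$ everywhere, and such that the flow $\Xi_\tau$ of the field $-(X+U)$ satisfies, for $\tau\ge0$,
\[
|\nabla\Xi_\tau|\le1,\qquad|\nabla^2\Xi_\tau|\le C\tau,\qquad\Xi_\tau(s,z)=(e^{-2\tau}s,z)\quad\text{for }|X|\le R_0.
\]
\end{lem}

\begin{proof}
Let $U=-\nabla^\perp\big(sz\,\chi(\ln|X|)\big)$. Here $\chi$ is smooth and nonincreasing, equals $1$ up to $\ln R_0$, vanishes eventually, is concave where $\chi\ge\frac12$, and satisfies $|\chi'|,|\chi''|\le\frac12$. In polar coordinates with angle $\vartheta$, the square of each eigenvalue of the symmetric part of $\nabla U$ is
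\[
\big(\chi+\tfrac12\chi'+\tfrac14\chi''\big)^2\sin^22\vartheta+(\chi+\chi')^2\cos^22\vartheta\le1 .
\]
Hence $|\partial_sU_1|\le1$, and $U_1(0,z)=0$ gives $|U_1|\le|s|$. Also, the symmetric part of $I+\nabla U$ is nonnegative, so the linearized flow is a contraction. The bounds on $\Xi_\tau$ follow from the first and second variation equations.
\end{proof}

\section{Collapse driven by the flow}\label{sec:main}

Fix $L$ with $2\pi/\sqrt p<L<\osc c_0$, and put $\omega=\pi/L$, so that $4\omega^2<p$. Take $U$ from Lemma~\ref{lem:U} with $R_0=2+L$, and fix $R$ with $\supp U\subset B_R=B(0,R)$. Let
\[
\Sigma=(0,\infty)\times(-\tfrac L2,\tfrac L2),\qquad Q=[-1,1]\times[-\tfrac L2,\tfrac L2].
\]

\subsection{A steady signal that compresses the cells}

On $\Sigma$ define $g=\cos\omega z$, $\ell=\ln g$, $y=-\ln(sg)$, $\psi=\frac p2z-y$, and
\begin{gather*}
\xi=sg\nabla^\perp\psi=\big(-s(g'+\tfrac p2g),\,g\big),\qquad A_0=\xi\otimes\xi,\\
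\Psi_0=sg(g'-\tfrac p2g),\qquad V_0=\nabla^\perp\Psi_0 .
\end{gather*}
The adjoint of the cell operator in \eqref{eff}, for $A=A_0$, $V=V_0$ and $c=z$, is
\[
\cL f=V_0\cdot\nabla f+\nabla\cdot(A_0\nabla f)+A_0\nabla z\cdot\nabla f .
\]
Let $\beta=1-1/p$, and define $k\ge0$ and $\lambda$ by
\begin{equation}\label{k}
\omega^2(k^2+2k)=\beta\Big(\frac p4-\omega^2\Big),\qquad\lambda=\omega^2k(1+k).
\end{equation}
Then $\beta=k=\lambda=0$ if $p=1$, and $\lambda>0$ if $p>1$. Finally, set
\[
H=e^{\beta y+k\ell},\qquad Y=y+k_1\ell-\frac{kp}{2(1+k)}z,\qquad k_1=\frac{p^2/4-\omega^2}{2(1+k)\omega^2}>0,
\]
and write $\partial_\xi=\xi\cdot\nabla$ and $\cL^Hf=\cL f+2\,\partial_\xi\ln H\,\partial_\xi f$.

\begin{lem}\label{lem:pump}
With $a_0=(1-p)z-\ln s$, we have on $\Sigma$
\begin{gather}
V_0\cdot\nabla z=\nabla\cdot(A_0\nabla z),\qquad
V_0\cdot\nabla a_0=\nabla\cdot\big(A_0\nabla(a_0-z)\big)+A_0\nabla a_0\cdot\nabla(a_0-z),\label{steady}\\
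\cL H=\lambda H,\qquad\cL^HY=v:=(1+2k)\omega^2k_1>0,\qquad\cL^Hg^{-\theta}\le\theta\omega^2\quad(0<\theta\le1).\label{eigen}
\end{gather}
\end{lem}

\begin{proof}
Put $g_1=g'-\frac p2g$, so that $V_0=(-s(gg_1)',gg_1)$. We have
\[
\nabla\cdot\xi=-\tfrac p2g,\quad\partial_\xi z=g,\quad\partial_\xi\ell=g',\quad\partial_\xi y=\tfrac p2g,\quad\partial_\xi(a_0-z)=g_1 .
\]
Both sides of the first identity in \eqref{steady} equal $gg_1$, and both sides of the second equal $(gg_1)'+(1-p)gg_1$.

Next, $\cL=\partial_\xi^2+(1-\frac p2)g\partial_\xi+V_0\cdot\nabla$ and $g''=-\omega^2g$. Hence
\[
\cL z=2gg'+(1-p)g^2,\quad\cL\ell=g'^2-\omega^2g^2+(1-p)gg',\quad\cL y=\Big(\frac p2-\frac{p^2}4-\omega^2\Big)g^2 .
\]
Since $2\partial_\xi\ln H=(p-1)g+2kg'$ and $g'^2+\omega^2g^2=\omega^2$, it follows from \eqref{k} that
\[
\frac{\cL H}H=\cL\ln H+(\partial_\xi\ln H)^2=\Big(\beta\Big(\frac p4-\omega^2\Big)-k\omega^2\Big)g^2+k(1+k)g'^2=\lambda .
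\]
In the same way,
\[
\cL^Hz=2(1+k)gg',\quad\cL^H\ell=(1+2k)\omega^2-2(1+k)\omega^2g^2,\quad\cL^Hy=\Big(\frac{p^2}4-\omega^2\Big)g^2+kpgg',
\]
which gives $\cL^HY=v$. Lastly,
$\cL^Hg^{-\theta}=\theta g^{-\theta}\big(\omega^2g^2-(1+2k-\theta)g'^2\big)\le\theta\omega^2$.
\end{proof}

\subsection{Truncation in self-similar variables}

Let $j=5+|1-k_1|$. Take $\eps\in(0,1)$ with $j\eps<v$ and, if $p>1$, with $(2j+1)\eps<\lambda$. We shall prove \eqref{rate} with $\eps$ replaced by $C\eps$, where $C$ is independent of $\eps$; this suffices. For $\tau\ge0$ put
\begin{equation}\label{par}
\gamma=\tfrac12(v-j\eps),\qquad\La=\La_0e^{\eps\tau},\qquad r=r_0e^{-\gamma\tau},\qquad\mu=\La^{-5j},\qquad b=\gamma(X+U).
\end{equation}
Here $r$ will be the length scale and $\mu$ the rescaled molecular diffusivity. Note that $b=(2\gamma s,0)$ on $Q$.

For now, let $r_0\in(0,1)$ and $Z_0\in C^\infty(\overline\Om)$ be arbitrary, subject to
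\begin{equation}\label{Z0}
\overline B(x_0,2Rr_0)\subset\Om,\qquad\partial_\nu Z_0=0,\qquad Z_0(x_0+r_0X)=z+\text{const}\quad\text{on }Q .
\end{equation}
The large number $\La_0$ is chosen last. Constants $C$ and $O(\cdot)$ are independent of $\tau$ and $\La_0$. The symbol $o(1)$ denotes a quantity that tends to zero as $\La_0\to\infty$, uniformly in $X$ and $\tau$.

The function $Z(X,\tau)=Z_0(x_0+r_0\Xi_{\gamma\tau}(X))$ is defined on $(\Om-x_0)/r$. By Lemma~\ref{lem:U},
\begin{equation}\label{Z}
(\partial_\tau+b\cdot\nabla)Z=0,\qquad Z=z+\text{const}\ \text{ on }Q,\qquad|\nabla Z|\le C,\qquad|\nabla^2Z|\le C(1+\tau).
\end{equation}

Define the nested sets $\Sigma_3\subset\Sigma_2\subset\Sigma_1\subset Q$ by
\[
\Sigma_i=\Sigma_i(\tau)=\{X\in\Sigma:\ \La^{i-2j}\le s\le\La^{-i},\ g\ge\La^{i-4}\}.
\]
For $i=1,2$ let $\chi_i\in[0,1]$ be a fixed smooth function of $(\ln s/\ln\La,\ \ln g/\ln\La)$ that equals $1$ on $\Sigma_{i+1}$ and is supported in the interior of $\Sigma_i$. We call $s\partial_s$, $g\partial_z$, $\partial_\tau$ and their products \emph{logarithmic derivatives}. Those of $\ln s$, $\ell$ and $z$ are bounded, and those of $\chi_i$ are $O(1/\ln\La)$. The coefficients of $\xi$ and $V_0$ in the frame $(s\partial_s,g\partial_z)$ are bounded, with bounded logarithmic derivatives.

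Let $\zeta_0(s)$ be a smooth cutoff with $\zeta_0=1$ for $s\le\frac12$ and $\zeta_0=0$ for $s\ge1$. Put
\begin{equation}\label{AV}
A=\chi_1^2A_0,\qquad\Psi=\zeta_0(s)\Big(A_{12}+\partial_z\int_0^sA_{22}\,ds'\Big),\qquad V=\nabla^\perp\Psi,
\end{equation}
all extended by zero outside $\Sigma$. These fields are smooth and supported in $Q\cap\{s\ge\La^{1-2j}\}$.

We now define the weights. Fix $\theta\in(0,1)$ with $\theta\sup|\partial_\xi Y|^2\le\eps/2$. Let $\zeta(|X|)$ be a smooth nonincreasing cutoff that equals $1$ on $B_R$ and is supported in $B_{2R}$. Set
\begin{align*}
W&=\La^{-\theta}\Big(\cosh\big(\theta(Y-j\ln\La)\big)+g^{-\theta}+\frac{2\omega^2}\eps\Big),\\
h^-&=\chi_1\ln H+(2\gamma\beta-\lambda)\tau,\qquad h^+=h^-+\chi_1\ln W,\\
a&=(1-p)Z-\tfrac12\ln\big(\zeta^2s^2+\La^{-4j}\big)+2\gamma\tau,\qquad a^\circ=0 .
\end{align*}
For a symmetric matrix field $\mathsf M$, let
\begin{align*}
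\cQ_0[\mathsf M]&=\nabla\cdot(\mathsf M\nabla Z),\\
\cQ_1[\mathsf M]f&=\nabla\cdot(\mathsf M\nabla(f-Z))+\mathsf M\nabla f\cdot\nabla(f-Z),\\
\cQ_2[\mathsf M]f&=\nabla\cdot(\mathsf M\nabla f)+\mathsf M\nabla f\cdot\nabla(f+Z).
\end{align*}
These expressions are linear in $\mathsf M$. With $\bar D=\partial_\tau+(b+V)\cdot\nabla$, the averaged forms of $\cS,\cF,\cB$ are
\[
\bar\cS=\bar DZ-\cQ_0[A],\qquad\bar\cF f=\bar Df-\cQ_1[A]f,\qquad\bar\cB f=\bar Df+\cQ_2[A]f .
\]

\begin{lem}\label{lem:avg}
There is $K_0\ge1$, independent of $r_0$ and $Z_0$, such that for large $\La_0$:
\begin{itemize}
\item[(i)] $\bar\cS=O(\La^{-1})$ and $\bar\cF a\ge-o(1)$ everywhere;
\item[(ii)] $\bar\cB h^-=o(1)$ and $\bar\cB h^+\le-\frac12\theta\eps+o(1)$ on $\Sigma_2$;
\item[(iii)] $|\bar\cB h^\pm|\le K_0$ and $|\bar\cF a^\circ|\le K_0$ everywhere;
\item[(iv)] $A\nabla f\cdot\nabla f\le K_0$ and $|\nabla f|^2+|\nabla^2f|\le C\La^{4j}$ for $f\in\{Z,a,h^+,h^-\}$;
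\item[(v)] $h^+\ge h^-$ outside $\Sigma_3$.
\end{itemize}
\end{lem}

\begin{proof}
For $s\le\frac12$, \eqref{AV} gives $V\cdot\nabla z=\partial_s\Psi=\nabla\cdot(A\nabla z)$. For $s\ge\frac12$ we have $A=0$ and
\[
\partial_s\Psi=\zeta_0'(s)\int_0^{1/\La}\partial_z(\chi_1^2g^2)\,ds'=O(\La^{-1}).
\]
With \eqref{Z}, this proves $\bar\cS=O(\La^{-1})$.

Let $\tilde\chi(s,z)=\int_0^1\chi_1^2(\varsigma s,z)\,d\varsigma$. Then $\tilde\chi-\chi_1^2$ and the logarithmic derivatives of $\tilde\chi$ in $X$ are $O(1/\ln\La)$. Since $\int_0^sA_{22}\,ds'=sg^2\tilde\chi$,
\[
\Psi=\chi_1^2\Psi_0+sg\,\zeta_0\big(2g'(\tilde\chi-\chi_1^2)+g\partial_z\tilde\chi\big),
\]
and therefore
\begin{equation}\label{Vexp}
V\cdot\nabla=\chi_1^2V_0\cdot\nabla+o(1)\,s\partial_s+o(1)\,g\partial_z .
\end{equation}
On the supports of $A$ and $V$, the logarithmic derivatives in $X$ of $a-a_0$ are $O(\La^{-2})$. Thus \eqref{steady} and \eqref{Vexp} give $V\cdot\nabla a-\cQ_1[A]a=o(1)$. Moreover, $b\cdot\nabla\zeta\le0$, and $b\cdot\nabla s^2=2\gamma s(s+U_1)\le4\gamma s^2$. Hence
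\[
(\partial_\tau+b\cdot\nabla)(\zeta^2s^2+\La^{-4j})\le4\gamma(\zeta^2s^2+\La^{-4j}),
\]
so $(\partial_\tau+b\cdot\nabla)a\ge0$. This completes (i).

On $\Sigma_1$, the functions $\ln H$ and $\ln W$ are $O(\ln\La)$ and have bounded logarithmic derivatives. So $h^\pm$ have bounded logarithmic derivatives there, and outside $\Sigma_1$ they depend only on $\tau$. This gives (iii) and (iv). For the second part of (iv) we also use \eqref{Z}, the formula for $a$, and $s^{-1},g^{-1}\le\La^{2j}$ on $\Sigma_1$.

On $\Sigma_2$ we have $(\partial_\tau+b\cdot\nabla)h^-=-\lambda$. By \eqref{eigen} and \eqref{Vexp}, $\bar\cB h^-=o(1)$ and
\[
\bar\cB h^+=W^{-1}(\partial_\tau+b\cdot\nabla+\cL^H)W+o(1).
\]
The choice of $\gamma$ makes $(\partial_\tau+b\cdot\nabla+\cL^H)(Y-j\ln\La)=0$. Therefore
\[
(\partial_\tau+b\cdot\nabla+\cL^H)W\le-\theta\eps W+\La^{-\theta}\Big(\theta^2|\partial_\xi Y|^2\cosh\big(\theta(Y-j\ln\La)\big)+\theta\omega^2\Big)\le-\tfrac12\theta\eps W,
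\]
which proves (ii).

Finally, $W<1$ implies $g>\La^{-1}$ and $|Y-j\ln\La|\le\ln\La+O(1)$. As $-\ln s=Y+(1-k_1)\ell+O(1)$, it also implies $|\ln s+j\ln\La|\le(j-3)\ln\La$ for large $\La_0$. Hence $\{W<1\}\subset\Sigma_3$, and (v) follows.
\end{proof}

\subsection{Construction of the flow}

Call a smooth function of $(X,\tau)$ \emph{tempered} if it and each of its derivatives are $O(\La^{M})$, with exponents $M$ independent of $\eps$. The next lemma, proved in Appendix~\ref{sec:app}, realizes $A$ as a time average. The norms in it refer to the variable $X$.

\begin{lem}\label{lem:shear}
Let $M>0$. For large $\La_0$ there is a smooth family of area-preserving diffeomorphisms $\Phi_\tau$ of $\R^2$, equal to the identity outside $\Sigma_1(\tau)$, such that $\Phi-\mathrm{id}$ is tempered and $|\Phi-\mathrm{id}|\le C\mu$. The matrix $\sA=\mu(\nabla\Phi)^{-1}(\nabla\Phi)^{-T}$ satisfies $\sA\le4A+C\mu I$ and
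\begin{equation}\label{split}
\sA=\mu I+A+\mathsf E+\partial_\tau\sP,\qquad\|\mathsf E\|_{C^1}\le C\mu,\qquad\|\sP\|_{C^3}\le C\La^{-M},
\end{equation}
with symmetric $\mathsf E,\sP$ supported in $\Sigma_1$. Moreover, $\|\sA\|_{C^1}\le C\La^{M'}$ with $M'$ independent of $M$ and $\eps$.
\end{lem}

Given a starting time $t_1$, we identify $(X,\tau)$ with $(x,t)$ through
\begin{equation}\label{coord}
x=x_0+r\Phi_\tau(X),\qquad\frac{dt}{d\tau}=\mu r^2,\qquad t|_{\tau=0}=t_1 .
\end{equation}
Then $\tau=\infty$ corresponds to a finite time $T$, and
\begin{equation}\label{time}
T-t=\frac{\mu r^2}{v+4j\eps}.
\end{equation}
Define the velocity at the point $(x,t)$ by
\begin{equation}\label{u}
u=\frac1{\mu r}\Big(\partial_\tau\Phi-\gamma\Phi+\nabla\Phi\,(b+V)\Big)(X,\tau).
\end{equation}
Its particle paths are the curves $dX/d\tau=b+V$. Since $\nabla\cdot(b+V)=2\gamma$ and $dx=r^2dX$, the particle flow preserves area in $x$. Hence $\nabla\cdot u=0$. Also, $u=0$ for $|X|\ge R$.

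The bracket in \eqref{u}, composed with $\Phi^{-1}$, is tempered. By \eqref{time}, $\La\le C(T-t)^{-\eps/v}$. Thus $u$ satisfies \eqref{rate} with $C\eps$ in place of $\eps$. In the new coordinates,
\begin{equation}\label{ops}
\mu r^2D_t=\bar D,\qquad\mu r^2\Delta_xf=\nabla\cdot(\sA\nabla f),\qquad\mu r^2\,\nabla_xf\cdot\nabla_x\tilde f=\sA\nabla f\cdot\nabla\tilde f .
\end{equation}

We remove the oscillation in $\sA$ by adding correctors. For $f\in\{a,a^\circ\}$ and $h\in\{h^+,h^-\}$, let
\[
c_*=Z+\cQ_0[\sP],\qquad f_*=f+\cQ_1[\sP]f,\qquad h_*=h-\cQ_2[\sP]h .
\]
As functions of $x$, all of these have vanishing normal derivative on $\partial\Om$, by \eqref{Z0}.

\begin{lem}\label{lem:corr}
If $M$ is large enough, independently of $\eps$, then the correctors are $O(\La^{-1})$ and
\[
\mu r^2\cS c_*=O(\La^{-1}),\qquad\mu r^2\cF f_*=\bar\cF f+O(\La^{-1}),\qquad\mu r^2\cB h_*=\bar\cB h+O(\La^{-1}).
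\]
Moreover, $\mu r^2\Gamma\le13K_0$ for large $\La_0$, when $\Gamma$ is formed from $c_*$, one $f_*$, and one $h_*$ or $0$.
\end{lem}

\begin{proof}
The correctors are supported in $\Sigma_1$, where $Z,a,h^\pm,b,V$ are tempered. By \eqref{split}, their $C^2$ norms are smaller than any given negative power of $\La$ once $M$ is large. The same is true of the terms in their $\tau$-derivatives in which $\partial_\tau$ does not fall on $\sP$. Since $M'$ does not depend on $M$, \eqref{ops} gives
\begin{align*}
\mu r^2\cB h_*&=\bar Dh-\cQ_2[\partial_\tau\sP]h+\cQ_2[\sA]h+O(\La^{-1})\\
&=\bar\cB h+\cQ_2[\mu I+\mathsf E]h+O(\La^{-1}).
\end{align*}
By Lemma~\ref{lem:avg}(iv), $\cQ_2[\mu I+\mathsf E]h=O(\mu\La^{4j})=O(\La^{-1})$. The computations for $\cS$ and $\cF$ are the same. The bound on $\Gamma$ follows from $\sA\le4A+C\mu I$ and Lemma~\ref{lem:avg}(iv).
\end{proof}

\subsection{Preparation of the signal}

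The construction needs a signal that is nearly linear, with range $L$, on a small rectangle. The next lemma produces one. It is the only place where $\osc c_0>L$ is used.

\begin{lem}\label{lem:prep}
For every $\delta>0$ there are $r_0,Z_0$ satisfying \eqref{Z0}, an arbitrarily small $t_1>0$, and a smooth flow on $[0,t_1]$, vanishing near $t=0$, $t=t_1$ and $\partial\Om$, such that the solution exists on $[0,t_1]$ and $\|c(t_1)-Z_0\|_\infty<\delta$.
\end{lem}

\begin{proof}
Take $u=0$ for a short time. The signal is then a smooth function $f$ with $\partial_\nu f=0$ and $\osc f>L$. We first ignore the coupling and transform $f$ by transport and by the heat equation.

\emph{Step 1: a nearly linear profile on a segment.} Choose $L_1\in(L/2,L)$, a constant $c_1$, and interior points $x_\pm$ with $f(x_\pm)=c_1\pm L_1$. Fix a small $\varrho>0$. A compactly supported incompressible flow moves $x_\pm$ to $x_0\pm(0,\varrho L_1)$. Let $f_0(z)$ be the value of the transported function at $x_0+(0,\varrho z)$.

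The map $z\mapsto\min\{z'\in[-L_1,L_1]:f_0(z')=c_1+z\}$ is increasing. It is therefore an a.e.\ limit of increasing diffeomorphisms $\varsigma$ of $[-L_1,L_1]$ that equal the identity near the endpoints. For these, $f_0\circ\varsigma-c_1-z\to0$ in $L^1$. Each $\varsigma^{-1}$ is generated by a time-dependent field $w(z,t)\partial_z$ with compact support. Such a field is the restriction to $s=0$ of $\nabla^\perp(s\,w\,\zeta_1(s))$, where $\zeta_1$ is a cutoff. Thus we can transport $f$ to a function $f_1$ for which
\[
\eta_1:=\int_{-L_1}^{L_1}|f_1(x_0+(0,\varrho z))-c_1-z|\,dz
\]
is as small as we wish.

\emph{Step 2: stretching.} Transport $f_1$ by the field $r'U((x-x_0)/r')$, with $r'=\varrho e^{-\tau}$, until $r'=r_0$. The result is
\[
f_2(x_0+r_0X)=f_1(x_0+\varrho\,\Xi_\tau(X)),\qquad\tau=\ln(\varrho/r_0).
\]
By Lemma~\ref{lem:U}, $\|\nabla f_2\|_\infty\le C_1/r_0$ with $C_1$ independent of $r_0$. On $Q_1=[-2,2]\times[-L_1,L_1]$, the function $f_2(x_0+r_0X)$ tends uniformly to $f_1(x_0+(0,\varrho z))$ as $r_0\to0$.

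\emph{Step 3: smoothing.} Let $f_3=e^{\theta_1r_0^2\Delta}f_2$, with the Neumann heat semigroup and $\theta_1\in(0,1)$. Fix a compact neighborhood $Q'$ of $Q$ in the interior of $Q_1$. The Gaussian upper bound for the heat kernel gives, for small $r_0$,
\[
\sup_{X\in Q'}|f_3(x_0+r_0X)-c_1-z|\le C\big(\theta_1^{1/2}+\theta_1^{-1}(\eta_1+r_0^2\|\nabla f_1\|_\infty)\big),
\]
with $C$ independent of $\theta_1,\eta_1,r_0$. Choose $\theta_1$ and then $\eta_1$ so that this is less than $\delta/2$ for all small $r_0$. Modifying $f_3$ inside $x_0+r_0Q'$ by a cutoff, we get $Z_0$ satisfying \eqref{Z0} and $\|Z_0-f_3\|_\infty<\delta/2$.

\emph{Step 4: the coupled system.} Carry out the transports of Steps 1 and 2 within a time $t'$, by a smooth flow that vanishes near both ends of this interval. Then take $u=0$ for a time $\theta_1r_0^2$. In this proof only, let $c_*$ be the transported $f$, followed by the heat evolution of $f_2$. For $t\le1$ we have
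\[
\|\nabla e^{t\Delta}f_2\|_\infty+t^{1/2}\|\Delta e^{t\Delta}f_2\|_\infty\le C\|\nabla f_2\|_\infty .
\]
So $\int(\|\nabla c_*\|_\infty^2+\|\Delta c_*\|_\infty)\,dt$ is bounded independently of $r_0$, provided that $t'$ is small in terms of $r_0$. Also, $\int\|\cS c_*\|_\infty dt\to0$ as $t'\to0$.

Apply Lemma~\ref{lem:weight} with $q=2$, $\eta=\frac12$, $\rho=n$ and $a=h=\kappa=0$. As long as $|c-c_*|\le1/K_1$ and $\int\|n\|_2^2dt\le1$, it gives $\|n\|_2\le C_2$, with $C_2$ independent of $r_0$ and $t'$. By Lemma~\ref{lem:nash},
\[
\|c-c_*\|_\infty\le C\int\|\cS c_*\|_\infty dt+C(1+C_2)(t'+\theta_1r_0^2)^{1/2}.
\]
Taking first $r_0$ and then $t'$ small, we keep both conditions with strict inequality. By Lemma~\ref{lem:local}, the solution exists throughout, and at the end $\|c-f_3\|_\infty<\delta/2$.
\end{proof}

\subsection{Concentration and proof of Theorem~\ref{thm:main}}

We fix the remaining parameters, none of which depends on $r_0$ or $Z_0$. Let
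\[
M_0=2\big(2j+3+|2\gamma\beta-\lambda|/\eps\big),
\]
so that $e^{h^-}\le\La^{M_0/2-1}$. Choose $\sigma\in(0,\frac12)$ with
\begin{equation}\label{sigma}
14K_0\sigma\le\frac{\theta\eps}{32},\qquad(2M_0+j)\sigma\le\frac\theta8 .
\end{equation}
We use Lemma~\ref{lem:weight} with $\eta=\sigma$ and $q\in\{2,1+\sigma,1-\sigma\}$. Let $\delta$ be the smallest of the three numbers $1/K_1$. In the next two propositions $u$ is the flow \eqref{u}, and we assume that
\begin{equation}\label{start}
\|c(t_1)-Z_0\|_\infty\le\delta/2,\qquad\|n(t_1)\|_2\le\mathcal N,\qquad n(t_1)>0\ \text{ in }\overline\Om,
\end{equation}
for a given number $\mathcal N$. How large $\La_0$ must be depends on the state at time $t_1$ only through $r_0$, $Z_0$ and $\mathcal N$.

\begin{prop}\label{prop:exist}
For large $\La_0$ the solution exists on $[t_1,T)$ and satisfies
\begin{equation}\label{boot}
|c-c_*|\le\delta,\qquad\mu r^2\|n\|_2^2\le\La^{-1}.
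\end{equation}
\end{prop}

\begin{proof}
Both inequalities are strict at $t_1$, because $c_*(t_1)-Z_0=o(1)$. Consider an interval starting at $t_1$ on which they hold. Multiplying \eqref{weight} by $\mu r^2$ turns $d/dt$ into $d/d\tau$. By Lemma~\ref{lem:corr} and \eqref{boot}, the last two terms in the braces of \eqref{weight} then become $o(1)$.

Take $q=2$, $\rho=n$, $\kappa=0$, and the weights $a_*$ and $h=0$. Lemmas~\ref{lem:avg}(i) and \ref{lem:corr} give
\[
\frac d{d\tau}\into w\le(13K_0\sigma+o(1))\into w\le\eps\into w .
\]
Now $w$ is comparable to $n^2e^{-a}$. We have $e^{-a}\le C$ at $\tau=0$, and $e^a\le C\La^{2j}r^{-2}$ for all $\tau$. Therefore $\mu r^2\|n\|_2^2\le C\La^{1-3j}$, which improves the second inequality in \eqref{boot}.

By \eqref{time} and \eqref{boot}, with $\theta_2=\eps/(2v+8j\eps)\in(0,\frac12)$,
\[
1+\|n(t)\|_2\le C\La_0^{-1/2}(T-t_1)^{-\theta_2}(T-t)^{-\frac12+\theta_2}.
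\]
We apply Lemma~\ref{lem:nash} to $c-c_*$, treating the sources $\cS c_*$ and $G$ separately, in $L^\infty$ and $L^2$. This gives
\[
\|(c-c_*)(t)\|_\infty\le\frac\delta2+o(1)+C\int_0^\infty\frac{d\tau}\La+\frac{C\La_0^{-1/2}}{(T-t_1)^{\theta_2}}\int_{t_1}^t(t-t')^{-1+\theta_2}dt'\le\frac\delta2+o(1).
\]
This improves the first inequality. Continuity and Lemma~\ref{lem:local} complete the proof.
\end{proof}

Below, integrals over $\Sigma_3$ are taken over its image in $\Om$ under \eqref{coord}. That image lies in $B(x_0,Rr)$.

\begin{prop}\label{prop:conc}
Let $\La_0$ be large. If $p=1$, then $\liminf_{t\nearrow T}\int_{B(x_0,Rr)}n>0$. If $p>1$, then $\|n(t)\|_p\to\infty$ as $t\nearrow T$.
\end{prop}

\begin{proof}
We follow a part of the population and discard cells when they leave $\Sigma_3$. Let $\rho$ solve \eqref{killed} with
\[
\mu r^2\kappa=(K_0+1)(1-\chi_2),\qquad\rho|_{\tau=0}=r_0^{-2}\La_0^jf_0(\La_0^js,z).
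\]
Here $f_0\ge0$ is a fixed smooth function with integral $1$, supported in $(1,2)\times(-\frac L4,\frac L4)$. Then $\rho>0$ for $t>t_1$ and $\into\rho(t_1)=1$. By the comparison principle, $n$ is bounded below by a positive constant times $\rho$. It therefore suffices to prove the assertions for $\rho$.

Let $I_\pm=\into w$ be the functional of Lemma~\ref{lem:weight} with $q=1\pm\sigma$ and the weights $a^\circ_*$ and $h^\pm_*$. It is comparable to $\into\rho^{1\pm\sigma}e^{h^\pm}$. On the support of $\rho(t_1)$, we have $\chi_1=1$, $H$ is comparable to $\La_0^{j\beta}$, and $W\le C\La_0^{-\theta}$. So at $\tau=0$,
\begin{equation}\label{I0}
I_+(0)\le C\La_0^{j\beta+j\sigma-\theta},\qquad I_-(0)\ge C^{-1}\La_0^{j\beta-j\sigma}.
\end{equation}

\emph{Step 1: few cells lie outside $\Sigma_3$.} On $\Sigma_2$ we have $\bar\cB h^+\le-\frac12\theta\eps+o(1)$. Outside $\Sigma_2$ we have $\bar\cB h^+-(1+\sigma)\mu r^2\kappa\le-1$. By Lemmas~\ref{lem:avg} and \ref{lem:corr} and by \eqref{sigma}, the other terms in \eqref{weight} contribute at most $\theta\eps/32+o(1)$. Hence $dI_+/d\tau\le-\frac14\theta\eps I_+$, and \eqref{I0} yields
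\[
I_+\le C\La_0^{j\beta}\La^{j\sigma-\theta/4}.
\]
For $q\in\{1,1-\sigma\}$, distinguishing the cases $\rho\ge\La^{-M_0}$ and $\rho<\La^{-M_0}$ shows that
\[
\rho^q\le\La^{2\sigma M_0}\rho^{1+\sigma}+\La^{-M_0/2}.
\]
Using Lemma~\ref{lem:avg}(v) and \eqref{sigma}, we conclude that
\begin{equation}\label{out}
E_q:=\int_{\Om\setminus\Sigma_3}\rho^qe^{h^-}\le C\La^{2\sigma M_0}I_++C\La^{-1}\le C\La_0^{j\beta}\La^{-\theta/8}.
\end{equation}

\emph{Step 2: the case $p=1$.} Here $\beta=0$ and $h^-=0$. Since $\kappa=0$ on $\Sigma_3$,
\[
\frac d{d\tau}\into\rho\ge-(K_0+1)E_1\ge-C\La^{-\theta/8}.
\]
Thus $\into\rho\ge1-C\La_0^{-\theta/8}\ge\frac12$ for all $\tau$. As $E_1\to0$, we get $\liminf\int_{\Sigma_3}\rho\ge\frac12$.

\emph{Step 3: the case $p>1$.} Let $q=1-\sigma$. On $\Sigma_3$ we have $\kappa=0$ and $\bar\cB h^-=o(1)$. Elsewhere $\mu r^2\kappa$ and $\bar\cB h^-$ are bounded. Therefore \eqref{weight} gives
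\[
\frac{dI_-}{d\tau}\ge-\frac{\theta\eps}{16}I_--CE_q .
\]
By \eqref{I0}, \eqref{out} and $j\sigma<\theta/8$, for large $\La_0$,
\[
e^{\theta\eps\tau/16}I_-(\tau)\ge I_-(0)-C\La_0^{j\beta-\theta/8}\ge\tfrac12I_-(0).
\]
Now fix $\La_0$, and let constants depend on it. By \eqref{out}, $E_q=O(e^{-\theta\eps\tau/8})$. So $\int_{\Sigma_3}\rho^qe^{h^-}\ge e^{-\eps\tau}$ for large $\tau$.

On $\Sigma_3$ we have $H\le\La^{2j}$. H\"older's inequality and $1-q/p\ge\beta$ then give
\[
e^{-\eps\tau}\le C\La^{2j}e^{(2\gamma\beta-\lambda)\tau}r^{2\beta}\|\rho\|_p^q\le Ce^{(2j\eps-\lambda)\tau}\|\rho\|_p^q .
\]
Since $(2j+1)\eps<\lambda$, it follows that $\|\rho\|_p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:prep} with tolerance $\delta/4$. This fixes $r_0$, $Z_0$ and $t_1$. Put $\mathcal N=\|n(t_1)\|_2+1$, and choose $\La_0$ so large that both propositions apply and $T-t_1$ is small.

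The field \eqref{u} extends smoothly to slightly negative $\tau$. To join it smoothly to the preparatory flow, insert a short time interval on which it is switched on by a cutoff in time. The velocity there is bounded independently of the length of the interval. By the variation-of-constants formula, $(n,c)$ changes arbitrarily little in $L^\infty$ if the interval is short enough. So \eqref{start} holds at its end, which we rename $t_1$.

Propositions~\ref{prop:exist} and \ref{prop:conc} now give existence on $[0,T)$, boundedness of $c$, and (ii). The bounds \eqref{rate} were checked after \eqref{u}. Also,
\[
\int_{t_1}^T\|n\|_2^2\,dt\le\int_0^\infty\La^{-1}d\tau<\infty .
\]

It remains to prove (i). Testing the signal equation with $c$ shows that $\nabla c\in L^2(\Om\times(0,T))$. For small $\eps$, \eqref{rate} gives $u\in L^1(0,T;L^\infty)$. Hence, for $\varphi\in C^2(\overline\Om)$ with $\partial_\nu\varphi=0$,
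\[
\frac d{dt}\into n\varphi=\into n\big(\Delta\varphi+(u+\nabla c)\cdot\nabla\varphi\big)
\]
is integrable up to $T$. Such $\varphi$ are dense in $C^0(\overline\Om)$, so $n(\cdot,t)$ has a weak limit. By Proposition~\ref{prop:conc}, the limit has an atom at $x_0$.
\end{proof}

\section{Boundedness and optimality}\label{sec:bounds}

From now on $G=n-c$.

\subsection{Bounds that are uniform in the flow}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Let $\tilde c=c-\frac12e^{-t}(\max c_0+\min c_0)$. Then $D_t\tilde c=\Delta\tilde c-\tilde c+n$ and $|\tilde c(0)|\le K/2$. Choose $K'>K/2$ and $\omega>\sqrt p/2$ with $\omega K'<\pi/2$. Put $\varphi(\varsigma)=-(p-1)\ln\cos\omega\varsigma$, so that
\[
\varphi''=(p-1)\omega^2+\frac{\varphi'^2}{p-1},\qquad\varsigma\varphi'(\varsigma)\ge0 .
\]
As long as $|\tilde c|\le K'$, the function $w=n^pe^{\varphi(\tilde c)}$ satisfies, with $F=\nabla\ln n$ and $E=\nabla c$,
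\begin{align*}
\frac d{dt}\into w={}&-\into w\Big\{p(p-1)|F|^2+p(2\varphi'-p+1)F\cdot E+(\varphi''+\varphi'^2-p\varphi')|E|^2\Big\}\\
&+\into w\varphi'\,(n-\tilde c).
\end{align*}
The quadratic form in braces is uniformly positive definite, because
\[
4p(p-1)(\varphi''+\varphi'^2-p\varphi')-p^2(2\varphi'-p+1)^2=p(p-1)^2(4\omega^2-p)>0 .
\]
Thus $\frac d{dt}\into w+C^{-1}\|\nabla n^{p/2}\|_2^2\le C\into n^{p+1}$. By the Gagliardo-Nirenberg inequality,
\[
\into n^{p+1}\le Cm\|\nabla n^{p/2}\|_2^2+Cm^{p+1},\qquad\into n^p\le C\|\nabla n^{p/2}\|_2^2+Cm^p .
\]
We have $m\le C\|n_0\|_p\le C\delta$. For small $\delta$ it follows that $\frac d{dt}\into w+C^{-1}\into w\le Cm^p$, and hence $\|n\|_p\le C\|n_0\|_p$. Lemma~\ref{lem:nash} with $\lambda_0=1$ then gives $|\tilde c|\le K/2+C\delta<K'$. None of the constants depends on $u$. Continuity and Lemma~\ref{lem:local} finish the proof.
\end{proof}

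\subsection{Proofs of Theorem~\ref{thm:class} and Corollary~\ref{cor:NS}}

We use the free energy and its dissipation,
\[
\mathscr E=\into\Big(n\ln n-nc+\tfrac12|\nabla c|^2+\tfrac12c^2\Big),\qquad\mathscr D=\into n|\nabla(\ln n-c)|^2+\into|\Delta c-c+n|^2 .
\]
For $m<4\pi$, Lemmas 3.3 and 3.5 of \cite{DWZ} provide $\mathcal M,C>0$ such that $\mathcal M+\mathscr E\ge1$ and
\begin{equation}\label{dwz}
\|\nabla c\|_2^2\le C(\mathcal M+\mathscr E),\qquad\|c\|_{W^{2,2}(\Om)}^2\le C(1+\mathscr D).
\end{equation}
These estimates are proved at a fixed time. They use only $n,c>0$, $\partial_\nu c=0$, $\into n=m$ and $\into c\le\max\{m,\into c_0\}$, so they hold for every flow.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(i) As $T<\infty$, we may assume that $\frac1{q_1}+\frac1{q_2}=\frac12$. We start all estimates at a small positive time. By the H\"older, Gagliardo-Nirenberg and Young inequalities,
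\begin{equation}\label{form}
\into|u|^2\varphi^2\le\eta\|\varphi\|_{W^{1,2}(\Om)}^2+C(\eta)\|u\|_{q_2}^{q_1}\|\varphi\|_2^2\qquad\text{for all }\eta>0 .
\end{equation}
The energy identity reads $\mathscr E'+\mathscr D=\into(u\cdot\nabla c)\Delta c$. With \eqref{dwz} and \eqref{form} it gives
\[
\mathscr E'+\tfrac12\mathscr D\le C\big(1+\|u\|_{q_2}^{q_1}\big)(\mathcal M+\mathscr E).
\]
By Gronwall's lemma, $\nabla c\in L^\infty_tL^2_x\cap L^2_tW^{1,2}_x\subset L^4_tL^4_x$. Next,
\[
\frac d{dt}\into n^4+\into|\nabla n^2|^2\le C\into|\nabla c|^2n^4 .
\]
Using \eqref{form} with $\nabla c$ in place of $u$ and exponents $(4,4)$, we find that $\|n\|_4$ is bounded.

Now test the signal equation with $-\nabla\cdot(|\nabla c|^2\nabla c)$. The boundary term is controlled by $\partial_\nu|\nabla c|^2\le C|\nabla c|^2$ and the trace inequality. We obtain
\[
\frac d{dt}\into|\nabla c|^4+\into\big|\nabla|\nabla c|^2\big|^2\le C\into\big(n^4+|\nabla c|^4+|u|^2|\nabla c|^4\big).
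\]
By \eqref{form} with $\varphi=|\nabla c|^2$, the norm $\|\nabla c\|_4$ is bounded. Moser iteration in the first equation, in which $u$ drops out, then bounds $\|n\|_\infty$. The maximum principle bounds $c$, and Lemma~\ref{lem:local} gives $T_{\max}=T$.

(ii) By \eqref{rate}, $\|u(t)\|_{q_2}\le C(T-t)^{-\frac12+\frac1{q_2}-3\eps}$ near $T$. This belongs to $L^{q_1}(0,T)$ when $3\eps<\frac1{q_1}+\frac1{q_2}-\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NS}]
For $f=0$ and $m<4\pi$, Lemma 3.6 of \cite{DWZ} shows that
\[
\mathscr Y'+\|\nabla u\|_2^2\le C(1+\mathscr Y),\qquad\mathscr Y=\ln(\mathcal M+\mathscr E)+C_0\|u\|_2^2,
\]
for some $C_0>0$. The fluid equation enters its proof only through the kinetic energy balance. A force therefore adds the term $2C_0\into f\cdot u\le C\|f\|_2(1+\mathscr Y)$ on the right. For $f\in L^1_tL^2_x$, Gronwall's lemma gives $u\in L^\infty_tL^2_x\cap L^2_tW^{1,2}_x\subset L^4_tL^4_x$. The proof of Theorem~\ref{thm:class}(i) then shows that $n$ is bounded.

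For the second assertion, take the solution from Theorem~\ref{thm:main} with $p=1$. Put $P=0$ and $f=u_t+(u\cdot\nabla)u-\Delta u-n\nabla\phi$. By \eqref{rate}, near $T$,
\[
\|f(t)\|_q\le C(T-t)^{-\frac32+\frac1q-4\eps}+C\|n(t)\|_2 .
\]
Since $q<2$, this is integrable for small $\eps$.
\end{proof}

\appendix
\section{Realization of the diffusion matrix by oscillating shears}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:shear}]
On $\Sigma_1$ the function $\psi$ is tempered and $|\nabla\psi|\ge1/s\geq 1$. Hence
\[
f=\sqrt{2/\mu}\;\frac{\chi_1sg}{|\nabla\psi|}
\]
is tempered and supported in $\Sigma_1$. Let $\alpha=\La^{M_1}$ and $\vartheta_0=\La^{M_2}$, with exponents to be chosen. For fixed $\tau$, let $\Phi_\tau$ be the time-one map of the Hamiltonian field
\[
\nabla^\perp\big(\alpha^{-2}f\cos(\alpha\psi+\vartheta_0)\big).
\]
It preserves area and is the identity outside $\Sigma_1$.

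Along its trajectories, $X$ and the phase $\vartheta=\alpha\psi(X)+\vartheta_0$ solve
\[
\dot X=-\alpha^{-1}f\sin\vartheta\,\nabla^\perp\psi+\alpha^{-2}\cos\vartheta\,\nabla^\perp f,\qquad\dot\vartheta=\alpha^{-1}\cos\vartheta\,\nabla\psi\cdot\nabla^\perp f .
\]
Regard this as a system on $\R^2\times(\R/2\pi\mathbb Z)$. Its right-hand side is $\alpha^{-1}$ times a tempered function of $(X,\vartheta,\tau)$, with exponents independent of $M_1$ and $M_2$. For large $M_1$, its $C^1$ norm in $(X,\vartheta)$ is at most $1$. Taylor's formula and the variation equations then give
\[
\Phi_\tau(X)=X-\alpha^{-1}f\sin\vartheta\,\nabla^\perp\psi+\alpha^{-2}F_1,\qquad\vartheta=\alpha\psi(X)+\vartheta_0 .
\]
Here and below, the $F_i$ are tempered functions of $(X,\vartheta,\tau)$. They are periodic in $\vartheta$ and supported in $\Sigma_1$, and their exponents are independent of $M_1$ and $M_2$.

Let $\mathsf N=\nabla^\perp\psi\otimes\nabla\psi$, which is trace-free. Differentiating the last formula gives
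\[
\nabla\Phi=I-f\cos\vartheta\,\mathsf N+\alpha^{-1}F_2 .
\]
Since $\det\nabla\Phi=1$, the inverse is the adjugate matrix, $I+f\cos\vartheta\,\mathsf N+\alpha^{-1}F_3$. Thus $\sA$ is the value at $\vartheta=\alpha\psi+\vartheta_0$ of
\[
\sA^\sharp(X,\vartheta,\tau)=\mu(I+f\cos\vartheta\,\mathsf N)(I+f\cos\vartheta\,\mathsf N)^T+\alpha^{-1}F_4 .
\]
By the choice of $f$, we have $\mu f^2\mathsf N\mathsf N^T=2A$. The first term of $\sA^\sharp$ is therefore at most $2\mu I+4A$, and its mean over $\vartheta$ is $\mu I+A$.

Fix $M_1$ so large that $|\Phi-\mathrm{id}|\le C\mu$ and that $\alpha^{-1}F_4$ is $O(\mu)$ in $C^1$, as a function of $(X,\vartheta)$. Then $\sA\le4A+C\mu I$. The exponents in the bounds for the $X$-derivatives of $\sA$ are now fixed, and they do not depend on $M_2$.

Let $\langle\cdot\rangle$ denote the mean over $\vartheta$, and let $\sP^\sharp$ be the primitive in $\vartheta$ of $\sA^\sharp-\langle\sA^\sharp\rangle$ with mean zero. Set
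\[
\sP(X,\tau)=\frac{\sP^\sharp(X,\alpha\psi+\vartheta_0,\tau)}{\vartheta_0'(\tau)},\qquad\vartheta_0'=\eps M_2\La^{M_2}.
\]
For some $M_3$ independent of $M_2$ and $\eps$,
\[
\|\sP\|_{C^3}+\big\|\partial_\tau\sP-(\sA-\langle\sA^\sharp\rangle)\big\|_{C^1}\le C\La^{M_3-M_2}.
\]
Choosing $M_2=M_3+M+5j$ gives \eqref{split}. All exponents were chosen independently of $\eps$, so $\Phi-\mathrm{id}$ is tempered.
\end{proof}

\end{document}
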